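\documentclass[12pt]{article}
\usepackage[round,authoryear]{natbib}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assump}{Assumption}
\numberwithin{equation}{section}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\calP{\mathcal{P}}
\def\calS{\mathcal{S}}
\def\tran{\mathsf{T}}
\def\what{\widehat}
\def\subf{\mathsf{F}}
\def\init{\mathsf{init}}
\def\unbs{\mathsf{unbs}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Short Proof of Asymptotic Normality for Linear Forms in Noisy Matrix Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Xia and Yuan on the normal approximation of linear forms in noisy matrix completion. It has two ingredients. A moment bound, obtained by expanding over the observations, shows that powers of the noise matrix preserve incoherence. A single contour integral around the origin then linearizes the estimator entry by entry. No leave-one-out argument, matrix concentration inequality or singular vector perturbation bound is needed. The theorem is recovered in full, with a slightly smaller error bound that does not involve the condition number.
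\end{abstract}

\section{Introduction}\label{sec:intro}
In noisy matrix completion, an unknown matrix $M\in\RR^{d_1\times d_2}$ of rank $r$ is observed through $n$ independent copies of a pair $(X,Y)$ with
\begin{equation}\label{eq:model}
Y=\langle M,X\rangle+\xi .
\end{equation}
Here $\langle M,X\rangle=\tr(M^{\tran}X)$, the matrix $X$ is uniform on $\{e_ie_j^{\tran}:i\in[d_1],j\in[d_2]\}$, and $\xi$ is centered sub-Gaussian noise of variance $\sigma^2>0$. We take $d_1\ge d_2$ and $d_1\geq2$, and put $\alpha_d=d_1/d_2$. The thin singular value decomposition of $M$ is $U\Lambda V^{\tran}$, with singular values $\lambda_1\ge\cdots\ge\lambda_r>0$.

Recovery and estimation of $M$ are well understood; see \citet{CR09}, \citet{CT10}, \citet{KMO10} and \citet{KLT11}. Inference came later. \citet{CFMY19} constructed confidence intervals for entries. \citet{XY21} treated a general linear form $m_T=\langle M,T\rangle$. From any initial estimator that is consistent in max-norm, they built an estimator $\what m_T$ for which
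\begin{equation}\label{eq:clt}
\frac{\what m_T-m_T}{\sigma s_T\sqrt{d_1d_2/n}}\overset{\rm d}{\longrightarrow}\mathcal N(0,1),
\qquad s_T^2=\|U^{\tran}T\|_{\subf}^2+\|TV\|_{\subf}^2 .
\end{equation}
Their main theorem bounds the rate of this convergence once $n$ is of order $rd_1\log d_1$.

The difficulty is to control a truncated singular value decomposition entry by entry. Xia and Yuan start from the series of \citet{Xia21} for spectral projectors. They bound the rows of its terms by an induction in which one row of the noise is removed and the observations in that row are conditioned on. This gives row-wise bounds for the singular vectors, from which three separate remainders are estimated. The same scheme is used for tensors by \citet{SLC26}. The other standard route is leave-one-out analysis \citep{AFWZ20,CCFM21}. \citet{MDXY23} use it to prove a sharper version of \eqref{eq:clt} for a different estimator.

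The aim of this article is a simpler proof of the theorem of Xia and Yuan. Let $Z$ be the error of a debiased initial estimate and $E$ its symmetric dilation. Let $\Theta={\rm diag}(U,V)$, and let $w_j$ be the bound that incoherence gives for the $j$-th row of $\Theta$. We show that with high probability
\begin{equation}\label{eq:key}
\|E\|\le\delta
\qquad\text{and}\qquad
\|e_j^{\tran}E^k\Theta\|\le\delta^kw_j\quad\text{for all } j \text{ and all } k\ge0,
\end{equation}
where $\delta\asymp\sigma\sqrt{d_1^2d_2\log d_1/n}$. Both bounds come from one moment calculation, in which $E$ is expanded as a sum over observations. Each summand is dominated by a multiple of a nonnegative matrix $B_i$ with
\[
B_iw\le w\qquad\text{and}\qquad \EE B_iw=w/d_1 .
\]
A product of such matrices can be evaluated by deleting factors from the right, and every distinct observation yields a factor $1/d_1$. Sampling with replacement, unbounded noise, the error of the initial estimate and the aspect ratio all enter the same calculation. Given \eqref{eq:key}, we integrate the resolvent around the \emph{discarded} singular values. This takes one small circle, and it shows that the estimator is linear in $Z$ up to a small max-norm error. What remains is a sum of independent scalars.

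The general strategy has clear precedents. Moment bounds for powers of a random matrix applied to a flat vector appear in \citet{EKYY13}. They were applied to matrix completion by \citet{JN15} and to eigenvector perturbation by \citet{EBW18}. From the first two of these papers we borrow the choice of a moment order inversely proportional to the power. Treating first and repeated visits differently is classical in the moment method \citep{FK81}. Resolvent expansions go back at least to \citet{Kato66}, and \citet{KX16} used them for linear forms of singular vectors. Closest in outline is the work of \citet{TV25}, who combine contour integrals with bounds on powers of the noise to obtain max-norm bounds free of the condition number; see also \citet{MTVZ26}. The random matrices in these works have independent entries, which $Z$ does not. Finally, we follow \citet{MDXY23} in keeping the whole tangent-space projection of $T$ in the leading term. Our contribution is the short proof of \eqref{eq:key}, with no loss in $r$, $\alpha_d$ or $\log d_1$, and the direct passage from it to the theorem.

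Section~\ref{sec:method} recalls the estimator. Section~\ref{sec:theory} states the theorem, and Section~\ref{sec:ci} gives its studentized form. The proofs are in Section~\ref{sec:proofs}, with three lemmas proved in the appendices.

\section{Estimating a Linear Form}\label{sec:method}
Let $n=2n_0$, and divide the observations into halves $\mathfrak D_1$ and $\mathfrak D_2$. For $a=1,2$, let $I_a$ be the set of indices of the observations \emph{not} in $\mathfrak D_a$. The procedure of \citet{XY21} is the following.
\begin{itemize}
\item {\it Step 1 (Initialization)}: Compute an estimate $\what M_a^{\init}$ from $\mathfrak D_a$ alone.
\item {\it Step 2 (Debiasing)}: Correct it with the other half,
\[
\what M_a^{\unbs}=\what M_a^{\init}+\frac{d_1d_2}{n_0}\sum_{i\in I_a}\big(Y_i-\langle\what M_a^{\init},X_i\rangle\big)X_i .
\]
\item {\it Step 3 (Projection)}: Let $\what U_a,\what V_a$ hold the $r$ leading singular vectors of $\what M_a^{\unbs}$, and set $\what M_a=\what U_a\what U_a^{\tran}\what M_a^{\unbs}\what V_a\what V_a^{\tran}$.
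\item {\it Step 4 (Plug-in)}: Return $\what m_T=\frac12\langle\what M_1+\what M_2,T\rangle$.
\end{itemize}

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_{\max}$ for the largest absolute entry, and $\|\cdot\|_{\ell_1}$ for the sum of the absolute entries. Only one property of the initial estimates is used.

\begin{assump}\label{as:init}
For an absolute constant $C_0$ and a sequence $\gamma_n=\gamma_{n,d_1,d_2}\to0$, the bound
\[
\|\what M_1^{\init}-M\|_{\max}+\|\what M_2^{\init}-M\|_{\max}\le C_0\gamma_n\sigma
\]
fails with probability at most $d_1^{-2}$.
\end{assump}

\section{Normal Approximation of $\what m_T$}\label{sec:theory}
\subsection{General result}
The remaining assumptions are also those of \citet{XY21}. Let $\kappa_0\ge\lambda_1/\lambda_r$, and put
\[
\varepsilon_n=\frac{\sigma}{\lambda_r}\sqrt{\frac{\alpha_drd_1^2d_2\log^2d_1}{n}} .
\]

\begin{assump}\label{as:incoh}
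Every row of $U$ has norm at most $\mu\sqrt{r/d_1}$, and every row of $V$ has norm at most $\mu\sqrt{r/d_2}$. (This forces $\mu\ge1$.)
\end{assump}

\begin{assump}\label{as:noise}
The variables $\xi$ and $X$ are independent, $\EE\xi=0$, $\EE\xi^2=\sigma^2$, and $\EE e^{s\xi}\le e^{s^2\sigma^2}$ for all real $s$. Moreover, $C_1\mu\kappa_0^2\varepsilon_n\le1$ for a sufficiently large absolute constant $C_1$.
\end{assump}

\begin{assump}\label{as:T}
The matrix $T$ is nonzero, and for some $\alpha_T>0$ at least one of the bounds $\|U^{\tran}T\|_{\subf}\ge\alpha_T\|T\|_{\subf}\sqrt{r/d_1}$ and $\|TV\|_{\subf}\ge\alpha_T\|T\|_{\subf}\sqrt{r/d_2}$ holds.
\end{assump}

Define
\[
\beta_T=\frac{\mu^2\|T\|_{\ell_1}}{\alpha_T\|T\|_{\subf}},
\qquad
\calP(Z)=Z-(I-UU^{\tran})Z(I-VV^{\tran}).
\]
The map $\calP$ is an orthogonal projection on $\RR^{d_1\times d_2}$.

\begin{theorem}\label{thm:main}
There are absolute constants $C_2,C_3$ such that, if Assumptions~\ref{as:init}--\ref{as:T} hold and $n\ge C_2\mu^2rd_1\log d_1$, then
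\begin{multline}\label{eq:main}
\sup_{x\in\RR}\bigg|\PP\Big(\frac{\what m_T-m_T}{\sigma s_T\sqrt{d_1d_2/n}}\le x\Big)-\Phi(x)\bigg|\\
\le C_3\bigg(\beta_T\varepsilon_n+\gamma_n\sqrt{\log d_1}+\mu\sqrt{\frac{rd_1}{n}}\bigg)+\frac{\beta_T^2r}{d_2}+\frac{3}{d_1^2},
\end{multline}
where $\Phi$ is the standard normal distribution function. If $s_T$ is replaced by $\|\calP(T)\|_{\subf}$, the term $\beta_T^2r/d_2$ can be omitted.
\end{theorem}

Under the same hypotheses, Theorem~1 of \citet{XY21} bounds the left side of \eqref{eq:main} by
\[
C\bigg(\beta_T\sqrt{\frac{\log d_1}{d_2}}+\kappa_0\beta_T\varepsilon_n+\frac{\beta_T^2r\sqrt{\log d_1}}{d_2}+\gamma_n\sqrt{\log d_1}+\mu\sqrt{\frac{rd_1}{n}}\bigg)+\frac{6\log d_1}{d_1^2}
\]
with $C$ absolute. Since $\kappa_0\ge1$ and $\log d_1>1/2$, this follows from \eqref{eq:main} term by term. Our proof uses the last part of Assumption~\ref{as:noise} only through its consequence that $\lambda_r$ exceeds a large constant times $\sigma\sqrt{d_1^2d_2\log d_1/n}$. The condition number therefore plays no role.

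\subsection{Examples}
\paragraph{Example 1:} For a single entry, $T=e_ie_j^{\tran}$, we have $s_T^2=\|e_i^{\tran}U\|^2+\|e_j^{\tran}V\|^2$ and $\beta_T=\mu^2/\alpha_T$.

\paragraph{Example 2:} If $T$ has at most $s_0$ nonzero entries, then $\beta_T\le\mu^2\sqrt{s_0}/\alpha_T$. When $\mu$ and $1/\alpha_T$ are bounded, \eqref{eq:clt} thus holds as soon as $d_1\to\infty$ and $\sqrt{s_0}\,\varepsilon_n+s_0r/d_2+\gamma_n\sqrt{\log d_1}\to0$.

\section{Inference with Estimated Variance}\label{sec:ci}
The same lemmas justify the variance estimates of \citet{XY21},
\[
\what\sigma^2=\frac1n\sum_{a=1}^2\sum_{i\in I_a}\big(Y_i-\langle\what M_a^{\init},X_i\rangle\big)^2,
\qquad
\what s_T^{\,2}=\frac12\sum_{a=1}^2\big(\|\what U_a^{\tran}T\|_{\subf}^2+\|T\what V_a\|_{\subf}^2\big).
\]

\begin{theorem}\label{thm:ci}
In the setting of Theorem~\ref{thm:main}, let $d_1\to\infty$ with $\beta_T\varepsilon_n+\beta_T^2r/d_2+\gamma_n\sqrt{\log d_1}\to0$. Then
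\[
\frac{\what m_T-m_T}{\what\sigma\,\what s_T\sqrt{d_1d_2/n}}\overset{\rm d}{\longrightarrow}\mathcal N(0,1).
\]
\end{theorem}

Hence the interval $\what m_T\pm\Phi^{-1}(1-\theta/2)\,\what\sigma\,\what s_T\sqrt{d_1d_2/n}$ has asymptotic coverage $1-\theta$.

\section{Proofs}\label{sec:proofs}
The letter $C$ denotes absolute constants that may change from line to line. Inequalities between vectors or matrices, and absolute values of matrices, are entrywise. Besides Cauchy's integral formula, we use three classical facts.
\begin{itemize}
\item {\it Weyl's inequality.} Adding $Z$ to a matrix moves each singular value by at most $\|Z\|$.
\item {\it The Berry--Esseen theorem} \citep{Feller71}. If $\zeta_1,\dots,\zeta_N$ are i.i.d.\ and centered, the distribution function of their standardized sum differs from $\Phi$ by at most $3\EE|\zeta_1|^3/\big(\sqrt N(\EE\zeta_1^2)^{3/2}\big)$.
\item {\it Bernstein's inequality} \citep{BLM13}. If $\zeta_1,\dots,\zeta_N$ are i.i.d.\ with $|\zeta_1|\le b$, their average is within $\sqrt{2t\,\EE\zeta_1^2/N}+2bt/N$ of its mean with probability at least $1-2e^{-t}$.
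\end{itemize}

\subsection{Entrywise linearization}
For a $d_1\times d_2$ matrix $Z$, and with $w\in\RR^{d_1+d_2}$, set
\[
\calS(Z)=\begin{pmatrix}0&Z\\ Z^{\tran}&0\end{pmatrix},\qquad
\Theta=\begin{pmatrix}U&0\\0&V\end{pmatrix},\qquad
w_j=\begin{cases}\mu\sqrt{r/d_1},&j\le d_1,\\ \mu\sqrt{r/d_2},&j>d_1.\end{cases}
\]
Assumption~\ref{as:incoh} says that $\|e_j^{\tran}\Theta\|\le w_j$ for all $j$.

The first two lemmas hold under Assumption~\ref{as:incoh} and the conditions on $\xi$ in Assumption~\ref{as:noise}. They concern a deterministic matrix $\Delta$ with $\|\Delta\|_{\max}\le\sigma$ and the random matrices
\begin{equation}\label{eq:Z}
Z_i=\frac{d_1d_2}{n_0}\big(\xi_i+\langle\Delta,X_i\rangle\big)X_i-\frac{\Delta}{n_0},
\qquad Z=\sum_{i=1}^{n_0}Z_i,\qquad E=\calS(Z).
\end{equation}
The $Z_i$ are independent and centered.

\begin{lemma}\label{lem:moment}
Let $W$ be a deterministic matrix with $d_1+d_2$ rows such that $\|e_l^{\tran}W\|\le w_l$ for all $l$. Let $k,p$ be positive integers with $L:=2kp\le n_0/d_1$. Then for every $j$,
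\[
\EE\|e_j^{\tran}E^kW\|^{2p}\le w_j^{2p}\Big(16\sigma\sqrt{Ld_1^2d_2/n_0}\Big)^{L}.
\]
\end{lemma}

Markov's inequality turns this into the bounds announced in the introduction.

\begin{lemma}\label{lem:tail}
If $n\ge72d_1\log d_1$, then \eqref{eq:key} holds with probability at least $1-d_1^{-2}/2$, for a deterministic $\delta\le C\sigma\sqrt{d_1^2d_2\log d_1/n}$ that does not depend on $\Delta$.
\end{lemma}

The last lemma involves no randomness.

\begin{lemma}\label{lem:linear}
Let $Z$ be any matrix such that $E=\calS(Z)$ satisfies \eqref{eq:key} with $\delta\le\lambda_r/12$. Let $M_Z$ be the rank-$r$ truncated singular value decomposition of $M+Z$. Then
\begin{equation}\label{eq:linear}
\|M_Z-M-\calP(Z)\|_{\max}\le108\,\frac{\mu^2r}{\sqrt{d_1d_2}}\cdot\frac{\delta^2}{\lambda_r}.
\end{equation}
Moreover, if $\Theta_Z$ is formed from the singular vectors of $M_Z$ in the same way as $\Theta$, then
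\begin{equation}\label{eq:proj}
\|e_j^{\tran}(\Theta_Z\Theta_Z^{\tran}-\Theta\Theta^{\tran})\|\le36\,w_j\delta/\lambda_r\quad\text{for all } j.
\end{equation}
\end{lemma}

The bound \eqref{eq:proj} is needed only for Theorem~\ref{thm:ci}.

\subsection{Proof of Theorem~\ref{thm:main}}
Put $\gamma=C_0\gamma_n$. We may assume $\gamma\le1$, since otherwise the right side of \eqref{eq:main} exceeds one for large $C_3$. Let
\[
H=\calP(T),\qquad h=\|H\|_{\subf},\qquad\tau=\sigma h\sqrt{d_1d_2/n}.
\]
Orthogonality gives $h^2=s_T^2-\|U^{\tran}TV\|_{\subf}^2$. Since $\|U^{\tran}TV\|_{\subf}$ is at most both $\|U^{\tran}T\|_{\subf}$ and $\|TV\|_{\subf}$, we get $h\ge\max\{\|U^{\tran}T\|_{\subf},\|TV\|_{\subf}\}$. Also $H_{ij}=\langle H,\calP(e_ie_j^{\tran})\rangle$, where $\|\calP(e_ie_j^{\tran})\|_{\subf}^2\le\|e_i^{\tran}U\|^2+\|e_j^{\tran}V\|^2$. Assumptions~\ref{as:incoh} and~\ref{as:T} therefore yield
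\begin{equation}\label{eq:H}
h\ge\alpha_T\|T\|_{\subf}\sqrt{r/d_1},\qquad\|H\|_{\max}\le h\mu\sqrt{2r/d_2}.
\end{equation}

Let $\Delta_a=M-\what M_a^{\init}$. Then $\what M_a^{\unbs}=M+Z^{(a)}$, where $Z^{(a)}$ has the form \eqref{eq:Z} with $\Delta=\Delta_a$ and the observations indexed by $I_a$. These observations are independent of $\Delta_a$. As $\calP$ is self-adjoint,
\begin{equation}\label{eq:decomp}
\what m_T-m_T=J+\frac12\sum_{a=1}^2(D_a+R_a),
\end{equation}
where
\begin{align*}
J&=\frac{d_1d_2}{n}\sum_{i=1}^n\xi_i\langle X_i,H\rangle,\\
D_a&=\frac{d_1d_2}{n_0}\sum_{i\in I_a}\langle\Delta_a,X_i\rangle\langle X_i,H\rangle-\langle\Delta_a,H\rangle,\\
R_a&=\big\langle\what M_a-M-\calP(Z^{(a)}),T\big\rangle .
\end{align*}

The term $J$ is a sum of i.i.d.\ centered variables. Its variance is $\tau^2$, because $\EE\langle X,H\rangle^2=h^2/(d_1d_2)$. We have $\EE|\xi|^3\le C\sigma^3$ and $\EE|\langle X,H\rangle|^3\le\|H\|_{\max}\EE\langle X,H\rangle^2$. By the Berry--Esseen theorem and \eqref{eq:H},
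\begin{equation}\label{eq:BE}
\sup_x|\PP(J/\tau\le x)-\Phi(x)|\le C\,\frac{\|H\|_{\max}}{h}\sqrt{\frac{d_1d_2}{n}}\le C\mu\sqrt{\frac{rd_1}{n}} .
\end{equation}

Next fix $a$, and condition on a value of $\Delta_a$ with $\|\Delta_a\|_{\max}\le\gamma\sigma$. Then $D_a$ is a centered average of $n_0$ i.i.d.\ variables, which are bounded by $d_1d_2\gamma\sigma\|H\|_{\max}$ and have second moment at most $d_1d_2\gamma^2\sigma^2h^2$. Apply Bernstein's inequality with $t=4\log d_1$, and use \eqref{eq:H} and the lower bound on $n$. Except with probability $2d_1^{-4}\le d_1^{-2}/2$,
\begin{equation}\label{eq:D}
\frac{|D_a|}{\tau}\le C\gamma\Big(\sqrt{\log d_1}+\mu\sqrt{\frac{rd_1}{n}}\,\log d_1\Big)\le C\gamma\sqrt{\log d_1}.
\end{equation}
Under the same conditioning Lemma~\ref{lem:tail} applies to $Z^{(a)}$, and Assumption~\ref{as:noise} gives $\delta\le\lambda_r/12$. Hence, except with probability $d_1^{-2}/2$, \eqref{eq:linear} and \eqref{eq:H} give
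\begin{equation}\label{eq:R}
\frac{|R_a|}{\tau}\le\frac{108\,\|T\|_{\ell_1}\mu^2r\,\delta^2}{\lambda_r\sqrt{d_1d_2}}\cdot\frac{1}{\sigma\alpha_T\|T\|_{\subf}\sqrt{rd_2/n}}\le C\beta_T\varepsilon_n .
\end{equation}

Together with Assumption~\ref{as:init}, this shows that \eqref{eq:D} and \eqref{eq:R} hold for both values of $a$ outside an event of probability at most $3d_1^{-2}$. Since $\Phi$ is $1$-Lipschitz, \eqref{eq:decomp} and \eqref{eq:BE} imply
\[
\sup_x\Big|\PP\Big(\frac{\what m_T-m_T}{\tau}\le x\Big)-\Phi(x)\Big|
\le C\Big(\beta_T\varepsilon_n+\gamma_n\sqrt{\log d_1}+\mu\sqrt{\frac{rd_1}{n}}\Big)+\frac3{d_1^2}.
\]
This is the last assertion of the theorem.

It remains to replace $h$ by $s_T$. For $u=s_T/h\ge1$ we have $|\Phi(ux)-\Phi(x)|\le(u-1)|x|\Phi'(x)\le u^2-1$. Expanding $T$ in its entries gives $\|U^{\tran}TV\|_{\subf}\le\|T\|_{\ell_1}\mu^2r/\sqrt{d_1d_2}$. So, by \eqref{eq:H},
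\[
u^2-1=\frac{\|U^{\tran}TV\|_{\subf}^2}{h^2}\le\frac{\beta_T^2r}{d_2},
\]
and \eqref{eq:main} follows. \qed

\subsection{Proof of Theorem~\ref{thm:ci}}
The right side of \eqref{eq:main} tends to zero, since $\mu^2rd_1/n\le C/\log d_1$. By Slutsky's lemma it is enough to show that $\what\sigma/\sigma$ and $\what s_T/s_T$ tend to one in probability. We work on the event of the preceding proof, on which $\|\Delta_a\|_{\max}\le\gamma\sigma$ and Lemma~\ref{lem:linear} applies to $Z^{(a)}$ for $a=1,2$. Its probability is at least $1-3d_1^{-2}$.

By the triangle inequality, $\what\sigma$ is within $\gamma\sigma$ of $(n^{-1}\sum_i\xi_i^2)^{1/2}$. The ratio of the latter to $\sigma$ tends to one by Chebyshev's inequality, as $\EE\xi^4\le C\sigma^4$. Next, expanding $T$ in its entries and using \eqref{eq:proj},
\[
\|(\what U_a\what U_a^{\tran}-UU^{\tran})T\|_{\subf}+\|T(\what V_a\what V_a^{\tran}-VV^{\tran})\|_{\subf}
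\le72\,\|T\|_{\ell_1}\mu\sqrt{\frac r{d_2}}\cdot\frac{\delta}{\lambda_r}.
\]
By the triangle inequality, the right side also bounds $|\what s_T-s_T|$. Since $s_T\ge h$, \eqref{eq:H} gives $|\what s_T/s_T-1|\le C\beta_T\sqrt{\alpha_d}\,\delta/\lambda_r\le C\beta_T\varepsilon_n\to0$. \qed

\appendix

\section{Proof of Lemma~\ref{lem:moment}}
Let $E_i=\calS(Z_i)$, and let $\bar X=\EE X$, all of whose entries equal $1/(d_1d_2)$. Since $\|\Delta\|_{\max}\le\sigma$,
\[
|E_i|\le b_iB_i,\qquad\text{where}\quad
b_i=2\sqrt{\alpha_d}\,\frac{d_1d_2}{n_0}(|\xi_i|+\sigma),\quad
B_i=\frac{\calS(X_i+\bar X)}{2\sqrt{\alpha_d}} .
\]
Each row of $\calS(X_i)$ has at most one nonzero entry, equal to one, and $\max_jw_j=\sqrt{\alpha_d}\min_jw_j$. Hence $\calS(X_i)w\le\sqrt{\alpha_d}\,w$. Direct multiplication gives $\calS(\bar X)w=\sqrt{\alpha_d}\,w/d_1$. Therefore
\begin{equation}\label{eq:B}
B_iw\le w,\qquad\EE B_iw=w/d_1 .
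\end{equation}
The scalars $b_i$ and the matrices $B_i$ are all independent. From $x^m\le m!\,e^x$ for $x\ge0$ and $\EE e^{(|\xi|+\sigma)/\sigma}\le2e^2<4^2$, we obtain
\begin{equation}\label{eq:b}
\EE b_i^m\le m!\,\nu^m\quad(m\ge2),\qquad\text{where}\quad\nu=8\sigma\sqrt{\alpha_d}\,d_1d_2/n_0 .
\end{equation}

Now substitute $\sum_iE_i$ for each of the $L$ copies of $E$ in $\langle e_j^{\tran}E^kW,e_j^{\tran}E^kW\rangle^p$. This gives a sum over words $\omega\in[n_0]^L$ of the terms
\[
F(\omega)=\prod_{s=1}^p\big\langle e_j^{\tran}E_{\omega_{2s-1}}W,\;e_j^{\tran}E_{\omega_{2s}}W\big\rangle .
\]
Here $\omega_1,\dots,\omega_{2p}$ are the consecutive blocks of length $k$ in $\omega$, and $E_{\omega_s}$ is the ordered product of the $E_i$ over the letters of $\omega_s$. Define $B_{\omega_s}$ likewise. Let $m_i$ be the number of occurrences of the letter $i$ in $\omega$, and let $v$ be the number of distinct letters.

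If some $m_i=1$, then $F(\omega)$ is linear in the centered matrix $E_i$, which is independent of the others, so $\EE F(\omega)=0$. We may therefore consider only words with no such letter, and these have $v\le L/2$. Since $\|e_j^{\tran}E_{\omega_s}W\|\le e_j^{\tran}|E_{\omega_s}|w$,
\begin{equation}\label{eq:F}
|F(\omega)|\le\prod_ib_i^{m_i}\cdot\prod_{s=1}^{2p}e_j^{\tran}B_{\omega_s}w .
\end{equation}

We claim that, for blocks of any lengths with $v$ distinct letters in total,
\begin{equation}\label{eq:peel}
\EE\prod_{s=1}^{2p}e_j^{\tran}B_{\omega_s}w\le w_j^{2p}d_1^{-v}.
\end{equation}
To see this, delete the letters one at a time from the right. The last letter $i$ of the last nonempty block enters as $B_iw$. If $i$ also occurs elsewhere, use $B_iw\le w$. All factors are nonnegative, so the deletion cannot decrease the product, and $v$ is unchanged. If $i$ occurs nowhere else, then $B_i$ is independent of all the other matrices. By \eqref{eq:B}, we may then delete it in exchange for a factor $1/d_1$, and $v$ drops by one. When all blocks are empty, the product equals $w_j^{2p}$. This proves \eqref{eq:peel}.

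By \eqref{eq:b}, \eqref{eq:F} and \eqref{eq:peel}, we have $|\EE F(\omega)|\le w_j^{2p}\nu^Ld_1^{-v}\prod_im_i!$. Exactly $L!/\prod_im_i!$ words have given multiplicities $(m_i)$. The number of multiplicity vectors with $v$ nonzero entries is $\binom{n_0}{v}\binom{L-1}{v-1}$. Hence
\[
\EE\|e_j^{\tran}E^kW\|^{2p}\le w_j^{2p}\nu^LL!\sum_{v=1}^{L/2}\binom{L-1}{v-1}\frac{(n_0/d_1)^v}{v!}
\le w_j^{2p}(2\nu)^L\frac{L!}{(L/2)!}\Big(\frac{n_0}{d_1}\Big)^{L/2},
\]
because $(n_0/d_1)^v/v!$ is nondecreasing in $v$ for $v\le n_0/d_1$. Finally, $L!/(L/2)!\le L^{L/2}$ and $2\nu\sqrt{Ln_0/d_1}=16\sigma\sqrt{Ld_1^2d_2/n_0}$. \qed

\section{Proof of Lemma~\ref{lem:tail}}
Let $\ell=2\lceil3\log d_1\rceil$, so that $6\log d_1\le\ell\le9\log d_1$. Put
\[
\delta_0=16e\,\sigma\sqrt{4\ell d_1^2d_2/n_0},\qquad\delta=e^2\delta_0 .
\]
For $1\le k\le\ell$ take $p=\lceil\ell/k\rceil$. Then $2\ell\le L\le4\ell\le n_0/d_1$, and Lemma~\ref{lem:moment} with Markov's inequality gives
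\[
\PP\big(\|e_j^{\tran}E^kW\|>\delta_0^kw_j\big)\le e^{-L}\le e^{-2\ell}.
\]
For each $j$, apply this with $W=\Theta$ and $k=1,\dots,\ell$, and also with $W=w_je_j$ and $k=\ell$. The total probability of these events is at most $2d_1(\ell+1)e^{-2\ell}\le2d_1e^{-\ell}\le d_1^{-2}/2$.

Suppose that none of them occurs. Then every diagonal entry of $E^\ell$ is at most $\delta_0^\ell$. As $\ell$ is even,
\[
\|E\|^\ell\le\tr E^\ell\le2d_1\delta_0^\ell\le(e\delta_0)^\ell,
\]
so $\|E\|\le\delta/e$. The row bounds in \eqref{eq:key} hold for $k=0$ by Assumption~\ref{as:incoh}, and for $1\le k\le\ell$ by construction. For $k>\ell$ we have $\|e_j^{\tran}E^k\Theta\|\le\|E\|^k\le e^{-\ell}\delta^k\le w_j\delta^k$, since $w_j\ge d_1^{-1/2}$. \qed

\section{Proof of Lemma~\ref{lem:linear}}
Let $A=\calS(M)$, $Q=I-\Theta\Theta^{\tran}$ and $G=G(z)=(zI-A)^{-1}$. Put $\rho=\lambda_r/2$, and write $\oint$ for $(2\pi\mathrm i)^{-1}$ times the integral over the circle $|z|=\rho$.

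The nonzero eigenvalues of $\calS(\cdot)$ are the nonzero singular values of its argument, taken with both signs. Hence $\|G\|\le1/\rho$ on the circle. By Weyl's inequality, the $r$ largest singular values of $M+Z$ exceed $\rho$, and the others are smaller than $\rho$. Cauchy's formula and the Neumann series, which converges uniformly because $\|EG\|\le1/6$, give
\begin{equation}\label{eq:contour}
\calS(M+Z-M_Z)=\oint z\,(zI-A-E)^{-1}\,dz=\sum_{k\ge0}\oint z\,G(EG)^k\,dz .
\end{equation}
The function $G(z)-Q/z$ is holomorphic for $|z|<\lambda_r$. So the term $k=0$ vanishes, and the term $k=1$ equals $QEQ=\calS(Z-\calP(Z))$. The terms with $k\ge2$ therefore add up to $\calS(M+\calP(Z)-M_Z)$.

To bound them, write $G=z^{-1}I+K$. Since $A$ vanishes on the range of $Q$, we have $K=\Theta\Theta^{\tran}K\Theta\Theta^{\tran}$, and $\|K\|\le2/\rho$ on the circle. Expand $G(EG)^k$ into $2^{k+1}$ products. The product without $K$ is $z^{-k-1}E^k$, and it contributes nothing to \eqref{eq:contour} when $k\ge2$. Every other product has the form
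\[
z^{-s-t}E^s\,(K\cdots K)\,E^t,
\]
where the bracket runs from the first factor $K$ to the last, and these may coincide. If it contains $q$ factors $K$, then by \eqref{eq:key} the $(i,j)$ entry of the product has modulus at most
\[
\rho^{-s-t}\,\|e_i^{\tran}E^s\Theta\|\,\|K\cdots K\|\,\|\Theta^{\tran}E^te_j\|\le w_iw_j\,\delta^k\,2^q\rho^{-k-1}.
\]
Summing $2^q$ over all products gives at most $3^{k+1}$, and the integration contributes a factor $\rho^2$. As $3\delta/\rho\le1/2$, the $(i,j)$ entry of $\calS(M+\calP(Z)-M_Z)$ has modulus at most
\[
3\rho\,w_iw_j\sum_{k\ge2}\Big(\frac{3\delta}{\rho}\Big)^k\le108\,w_iw_j\frac{\delta^2}{\lambda_r}.
\]
Taking $i\le d_1<j$ proves \eqref{eq:linear}.

For \eqref{eq:proj}, omit the factor $z$ in \eqref{eq:contour}. The integral becomes $I-\Theta_Z\Theta_Z^{\tran}$, and the term $k=0$ becomes $Q$. For $k\ge1$ the product without $K$ again integrates to zero. The $j$-th row of any other product has norm at most $w_j\delta^k2^q\rho^{-k-1}$. Summing as before gives $3w_j\sum_{k\ge1}(3\delta/\rho)^k\le36\,w_j\delta/\lambda_r$. \qed

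\end{document}
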